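# A Short Proof of Wu's Theorem on the Ricci Flow of the Plane, Derived from the Pressure Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L.-F. Wu's theorem on the long-time behavior of the Ricci flow on $\mathbb R^2$. By the maximum principle, the trace-free Hessian of the reciprocal of the conformal factor decays in time. Every rescaled limit of that function is therefore a quadratic polynomial, whose coefficients distinguish the cigar from the plane. For positive curvature, the same argument gives convergence without subsequences and shows that the limit keeps the initial circumference at infinity.

---

Identify $\mathbb R^2$ with $\mathbb C$ and consider smooth metrics $ds^2=e^u|dz|^2$. The symbols $\nabla$ and $\Delta$ are Euclidean, while $D$, $|Du|$ and the scalar curvature $R$ refer to $ds^2$. We study solutions of the Ricci flow
$$\partial_t\,ds^2=-R\,ds^2 \tag{*0}$$
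whose curvature is bounded on compact time intervals. For $v=e^u$ this is the porous medium equation with exponent $m=0$,
$$v_t=\Delta\log v, \tag{*1}$$
a link that [W1] credits to Angenent.

We work with the *pressure* $p=1/v$ and its square root $w=\sqrt p$. Then
$$R=p\,\Delta\log p,\qquad |Du|^2=\frac{|\nabla p|^2}{p}=4|\nabla w|^2,\qquad h:=R+|Du|^2=\Delta p,$$
and the flow becomes
$$p_t=Rp=p\,\Delta p-|\nabla p|^2. \tag{*2}$$
In particular, a bound on $|Du|$ is a Euclidean Lipschitz bound on $w$.

Two invariants of a complete metric enter the theorem. Here $L$ denotes length.

(a) The *circumference at infinity* is $C_\infty=\sup_K\inf_{\Omega}L(\partial\Omega)$, where $K$ runs over compact sets and $\Omega$ over bounded open topological discs containing $K$.

(b) The *aperture* is $A=\lim_{r\to\infty}L(\partial B_r)/2\pi r$, where $B_r$ is the geodesic ball of radius $r$ about a fixed point.

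The limits will be the complete metrics
$$g_\alpha=\frac{|dz|^2}{1+\alpha|z|^2},\qquad \alpha\ge0 .$$
The metric $g_0$ is flat. For $\alpha>0$, $g_\alpha$ is the cigar soliton with circumference $2\pi/\sqrt\alpha$.

Wu announced the convergence theorem in [W1], with details in [W2]. That argument uses conservation laws for $C_\infty$, $A$ and the total curvature, an integral estimate for the cigar case, and a Harnack inequality for the flat case. Ma and Witt [MW] report a gap in the convergence step of [W2] and repair it for a class of metrics comparable to the cigar. They identify the limit through the classification of eternal solutions by Daskalopoulos and Sesum [DS]; see also Chu [C]. Hsu [Hs] treats certain $L^1$ perturbations of the cigar, and Isenberg and Javaheri [IJ] treat bounded $u$.

The proof below needs no conservation law, no Harnack inequality, and no classification of solitons or eternal solutions. It does borrow several ideas. The evolution equations for $h$ and for the trace-free Hessian are Hamilton's [Ha]. The use of $h$ for long time existence on the plane, and the normalization by dilations, are Wu's. Time-weighted sums of subsolutions go back to Bernstein and are used in [S] and [IJ]. The pressure is a standard variable, applied to the Ricci flow in [DHS]. The two steps that I have not found in earlier work on this problem are Lemma 2 and the comparison $(*8)$. For positive curvature they also answer a question that [W1] leaves open.

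**Question.** What is the limit when $C_\infty=\infty$ and $A=0$?

As in [W1], the flow has *weak modified convergence* if there are diffeomorphisms $\phi_t$ of $\mathbb R^2$, $t\ge0$, with the following property: every sequence of times tending to infinity has a subsequence along which $\phi_t^*ds^2(t)$ converges to a metric, uniformly on compact sets.

**Main Theorem (Ricci flow).** *Let $ds^2(0)$ be complete, with $|R|\le C$ and $|Du|\le C$. Then the flow exists for all $t\ge0$, and the following hold.*

1. *The flow has weak modified convergence. The $\phi_t$ can be taken to be similarities, the convergence is smooth on compact sets, and every limit is one of the metrics $g_\alpha$.*
2. *If $R>0$ at $t=0$, one can take $\phi_t(z)=w(0,t)z$, and then*
$$\phi_t^*ds^2(t)\to g_\alpha\quad\text{as }t\to\infty,\qquad \alpha=\bigl(2\pi/C_\infty(ds^2(0))\bigr)^2 .$$
*In particular, the limit is a cigar soliton if $C_\infty(ds^2(0))<\infty$, and it is flat if $A(ds^2(0))>0$.*

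Wu's theorem consists of the first sentence of part 1 and the last sentence of part 2. We prove the Main Theorem through four lemmas, all under its hypotheses. For $a\in\mathbb C$ put
$$P_{a,t}(z)=\lambda^{-2}\,p(a+\lambda z,t),\qquad \lambda=w(a,t).$$
The map $z\mapsto a+\lambda z$ pulls $ds^2(t)$ back to $|dz|^2/P_{a,t}$.

**Lemma 1 (Long time existence).** *The solution exists for all time and is unique. Both $R$ and $|Du|$ are bounded on $\mathbb C\times[0,\infty)$.*

**Lemma 2 (Decay of the trace-free Hessian).** *There is a constant $C'$ such that $|p_{zz}|^2\le C'/t$ on $\mathbb C\times[1,\infty)$.*

**Lemma 3 (Quadratic limits).** *Let $t_j\to\infty$ and let $a_j\in\mathbb C$ be arbitrary. A subsequence of $P_{a_j,t_j}$ converges locally uniformly to a polynomial*
$$P(z)=1+2\operatorname{Re}(\beta z)+\alpha|z|^2,\qquad |\beta|^2\le\alpha .$$
*The convergence is smooth on compact subsets of $\{P>0\}$.*

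**Lemma 4 (The initial metric at infinity).** *If $R>0$ at $t=0$, there is a number $\kappa\in[0,\infty)$ such that*
$$\lim_{z\to\infty}\frac{w(z,0)}{|z|}=\kappa,\qquad \limsup_{z\to\infty}|\nabla w(z,0)|\le\kappa .$$
*Moreover $C_\infty(ds^2(0))=2\pi/\kappa$, and $A(ds^2(0))>0$ implies $\kappa=0$.*

The choice of centers in Lemma 3 matters.

**Example.** The cigar flows by $p=e^{4t}+|z|^2$. With center $0$ we get $P_{0,t}=1+|z|^2$ for all $t$. With center $a=e^{3t}$ we get $P_{a,t}\to|1+z|^2$. This limit vanishes at $z=-1$ and describes a cylinder, not a metric on the plane. We will avoid such limits by arranging that $\beta=0$.

In terms of $v$, the hypotheses read
$$|\Delta\log v|\le Cv,\qquad |\nabla v|^2\le C^2v^3. \tag{*3}$$
Completeness follows from the second inequality, since $w$ then grows at most linearly. The Main Theorem and Lemma 4 thus take the following form.

**Main Theorem\* (PME, $m=0$).** *Let $v_0>0$ be smooth and satisfy $(*3)$. Then $(*1)$ has a solution for all $t\ge0$ with initial value $v_0$. There are centers $a(t)$ such that, with $\lambda=v(a(t),t)^{-1/2}$, every sequence of times tending to infinity has a subsequence along which*
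$$\lambda^2v(a(t)+\lambda z,t)\to(1+\alpha|z|^2)^{-1}$$
*locally smoothly, for some $\alpha\ge0$. If $\Delta\log v_0<0$, one can take $a(t)=0$, no subsequence is needed, and $1/\alpha=\lim_{z\to\infty}|z|^2v_0(z)\in(0,\infty]$.*

Besides the interior Schauder estimates for Poisson's equation, the proofs quote two results.

* *Shi's theorem* [S]. A complete metric of bounded curvature is the initial value of a smooth complete Ricci flow on a maximal interval $[0,T)$, with curvature bounded on compact subintervals. If the curvature is bounded on all of $[0,T)$, then $T=\infty$. As long as $|R|\le K$, one has $|D^kR|\le C(k,K)(1+t^{-k/2})$ for every $k$.
* *The Hadamard representation* [HK, Chapter 4]. If $f$ is smooth and subharmonic on $\mathbb C$ and $f\le\log(1+|z|)+\text{const}$, then the measure $d\mu=\frac1{2\pi}\Delta f\,dx\,dy$ has mass at most $1$, and $f(z)=f(0)+\int\log|1-z/\zeta|\,d\mu(\zeta)$.

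**Evolution equations.** Write $\Box=\partial_t-p\Delta$ and $q=p_{zz}$. We claim that
$$\Box R=R^2,\qquad \Box h=-16|q|^2,\qquad \Box|q|^2\le-2R|q|^2. \tag{*4}$$
The first identity follows by differentiating $R=p\Delta\log p$ in time, since $\partial_t\log p=R$.

For the others, write $(*2)$ as $p_t=4(pp_{z\bar z}-p_zp_{\bar z})$ and differentiate in $z$:
$$p_{tz}=4(pq_{\bar z}-p_{\bar z}q).$$
Applying $4\partial_{\bar z}$ gives $h_t=16(pq_{\bar z\bar z}-|q|^2)$, which is the second identity. Applying $\partial_z$ instead gives $\Box q=4(p_zq_{\bar z}-p_{\bar z}q_z)-hq$. Since $h=R+4|p_z|^2/p$, completing squares yields
$$\begin{aligned}
\Box|q|^2&=2\operatorname{Re}(\bar q\,\Box q)-4p\bigl(|q_z|^2+|q_{\bar z}|^2\bigr)\\
&=-2R|q|^2-\tfrac4p\,|pq_{\bar z}-p_{\bar z}q|^2-\tfrac4p\,|pq_z+p_zq|^2 .
\end{aligned}$$

**The maximum principle.** On a compact time interval $[t_0,t_1]\subset[0,T)$ we have $p\le K(1+|z|^2)$ for some $K$, because $w(\cdot,0)$ is Lipschitz and $\partial_t\log p=R$ is bounded.

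Suppose that $f$ and $b$ are bounded on $\mathbb C\times[t_0,t_1]$, that $\Box f\le bf$, and that $f\le0$ at time $t_0$. Then $f\le0$ throughout. Indeed, for $\varepsilon>0$ and $M>4K+\sup|b|$, the function $\Psi=\varepsilon e^{Mt}(1+|z|^2)$ tends to infinity with $z$ and satisfies $\Box\Psi>b\Psi$. At a first contact point of $f$ with $\Psi$ we would have $\Box f\ge\Box\Psi>bf$, which is impossible. Now let $\varepsilon\to0$.

In particular, a bounded function with $\Box f\le0$ has nonincreasing supremum.

**Proof of Lemma 1.** Take Shi's solution. On a compact subinterval of $[0,T)$ the metrics are uniformly equivalent, $\partial_t\,du=-dR$, and the bound $|DR|\le \text{const}\cdot(1+t^{-1/2})$ is integrable in time. So $|Du|$ and $h$ are bounded there. By $(*4)$ and the maximum principle,
$$\inf R(\cdot,0)\le R\le h\le\sup h(\cdot,0). \tag{*5}$$
This bounds $R$ and $|Du|^2=h-R$ independently of time, so $T=\infty$.

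If $\tilde p$ is a second solution, then $f=\log(\tilde p/p)$ is bounded on compact time intervals and satisfies $\Box f=\tilde R(1-e^{-f})$. The right side has the form $bf$ with $b$ bounded. The maximum principle applied to $\pm f$ gives $f=0$. ∎

**Regularity after rescaling.** By Lemma 1 there is $\Lambda>0$ such that $w(\cdot,t)$ is $\Lambda$-Lipschitz for all $t$. Hence every $\sqrt{P_{a,t}}$ is $\Lambda$-Lipschitz and equals $1$ at the origin. The second derivatives of $P_{a,t}$ at $z$ equal those of $p$ at $a+\lambda z$.

Let $t\ge1$, and suppose that $P_{a,t}\ge c>0$ on a given disc. Then *every derivative of $P_{a,t}$ is bounded on each smaller concentric disc, independently of $a$ and $t$.* To see this, note that $\log P_{a,t}$ is bounded in $C^1$ on the disc and satisfies
$$\Delta\log P_{a,t}=R/P_{a,t},$$
with $R$ evaluated at $(a+\lambda z,t)$. If $\log P_{a,t}$ is bounded in $C^k$, Shi's estimates bound the right side in $C^k$. The Schauder estimates then bound $\log P_{a,t}$ in $C^{k+1}$ on a slightly smaller disc, and we conclude by induction.

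We always have $P_{a,t}\ge1/4$ on $\{|z|\le1/(2\Lambda)\}$. Therefore $q(a,t)=(P_{a,t})_{zz}(0)$ is bounded on $\mathbb C\times[1,\infty)$.

**Proof of Lemma 2.** Since $\Box(1+tR)=R(1+tR)$, the maximum principle gives $tR\ge-1$. Set
$$F=t|q|^2+\tfrac3{16}h .$$
By $(*4)$,
$$\Box F\le(1-2tR-3)\,|q|^2\le0 .$$
As $F$ is bounded on $\mathbb C\times[1,t_1]$ for each $t_1$, we get $F\le\sup F(\cdot,1)$ for all $t\ge1$. Since $h$ is bounded, so is $t|q|^2$. ∎

**Proof of Lemma 3.** Apply the Arzelà–Ascoli theorem to $\sqrt{P_{a_j,t_j}}$. A subsequence of $P_{a_j,t_j}$ converges locally uniformly to a function $P\ge0$ with $P(0)=1$. By the regularity just proved, the convergence is smooth where $P>0$.

Lemma 2 gives $P_{zz}=0$ in the sense of distributions. Since $P$ is real, also $P_{\bar z\bar z}=0$. Thus all third derivatives of $P$ vanish, and $P$ is a quadratic polynomial without $z^2$ or $\bar z^2$ terms. Finally, $P\ge0$ is equivalent to $|\beta|^2\le\alpha$. ∎

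For such a polynomial, the metric $|dz|^2/P$ on $\{P>0\}$ has
$$h=4\alpha,\qquad R=\frac{4(\alpha-|\beta|^2)}{P}. \tag{*6}$$

**Proof of Lemma 4.** Everything here is at time $0$. The function $\log w$ is subharmonic, and $w\le w(0)+\Lambda|z|$. So the Hadamard representation applies, with a measure $\mu$ of density $R/(4\pi w^2)$ and mass $\sigma\le1$. Differentiating it gives
$$2w_z(a)=\int\frac{w(a)}{a-\zeta}\,d\mu(\zeta).$$

Fix $0<\delta\le1/(2\Lambda)$ and let $B=\{\zeta:|\zeta-a|<\delta w(a)\}$. On $B$ we have $w\ge w(a)/2$, so the density of $\mu$ is at most $C/(\pi w(a)^2)$. Hence $B$ contributes at most $2C\delta$ to the integral in absolute value. For the rest of the plane, consider
$$\zeta\longmapsto\frac{w(a)}{a-\zeta}\,\mathbf 1_{\{\zeta\notin B\}}-\frac{w(a)}{a}.$$
For $|a|\ge1$ this is bounded by $1/\delta+w(0)+\Lambda$. It tends to $0$ for each fixed $\zeta$ as $a\to\infty$, because $\delta w(a)\le|a|/2+\delta w(0)$. Using dominated convergence and then letting $\delta\to0$, we obtain
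$$2w_z(a)=\sigma\,\frac{w(a)}{a}+o(1)\qquad(a\to\infty). \tag{*7}$$

In polar coordinates $2zw_z=rw_r-iw_\theta$, so $(*7)$ gives $w_\theta=o(r)$. Thus the oscillation of $w/r$ on the circle $|z|=r$ tends to $0$. The mean $m(r)$ of $\log w$ over that circle satisfies $rm'(r)=\mu(\{|\zeta|<r\})\le1$. So $e^{m(r)}/r$ is nonincreasing and has a limit $\kappa\ge0$. Since $e^{m(r)}$ is a value of $w$ on the circle, $w/|z|\to\kappa$. Then $(*7)$ gives $\limsup|\nabla w|\le\kappa$.

If $\kappa'>\kappa$, then $w\le\kappa'|z|$ outside a closed disc centered at $0$. Any curve surrounding that disc has length at least $\int|dz|/(\kappa'|z|)\ge2\pi/\kappa'$. If $\kappa>0$, the lengths of large circles tend to $2\pi/\kappa$. Hence $C_\infty=2\pi/\kappa$, with the value $\infty$ when $\kappa=0$.

Finally, if $\kappa>0$, then $w$ is comparable to $1+|z|$, so $B_r$ has area $O(r)$. If $A>0$, this area, which equals $\int_0^rL(\partial B_s)\,ds$, grows quadratically. So $A>0$ forces $\kappa=0$. ∎

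**Proof of the Main Theorem.** Existence is Lemma 1.

*Part 1.* Since $w>0$, the function $w(z,t)+e^{-t}\sqrt{1+|z|^2}$ attains its minimum over $z$ at some point $a(t)$. There $|\nabla w|\le e^{-t}$. Put
$$\phi_t(z)=a(t)+w(a(t),t)\,z .$$
Given $t_j\to\infty$, apply Lemma 3 with $a_j=a(t_j)$. Along the resulting subsequence,
$$\beta=P_z(0)=\lim 2w_z(a_j,t_j)=0 .$$
So $P=1+\alpha|z|^2$ is positive everywhere, and $\phi_{t_j}^*ds^2(t_j)\to g_\alpha$ smoothly on compact sets.

*Part 2.* Let $R>0$ at $t=0$, take $\kappa$ from Lemma 4, and put $\lambda(t)=w(0,t)$. Let $P$ be any limit of $P_{0,t_j}$ with $t_j\to\infty$. By Lemmas 3 and 4, it suffices to prove that $P=1+\kappa^2|z|^2$.

Fix $\varepsilon>0$. At $t=0$, Lemma 4 gives $|Du|^2\le4\kappa^2+\varepsilon$ outside a compact set, and on that set $R$ has a positive lower bound. So for some constant $N\ge1$,
$$h\le4\kappa^2+\varepsilon+NR \tag{*8}$$
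at $t=0$. By $(*4)$ we have $\Box(h-NR)\le0$, so $(*8)$ holds for all time. Passing to the limit and using $(*6)$,
$$4\alpha\le4\kappa^2+\varepsilon+\frac{4N(\alpha-|\beta|^2)}{P}\qquad\text{on }\{P>0\}.$$
If $\alpha>0$, let $z\to\infty$ and then $\varepsilon\to0$. In all cases we conclude that
$$\alpha\le\kappa^2 .$$
When $\kappa=0$, this gives $\alpha=\beta=0$, as required.

Suppose that $\kappa>0$. By $(*5)$ we have $R\ge0$, so $p$ is nondecreasing in time. By Lemma 4, $p(z,0)\ge c|z|^2$ on $\mathbb C$ for some $c>0$. Hence $P\ge c|z|^2$, which means that $\alpha-|\beta|^2\ge c$. This holds for every limit $P$, so $(*6)$ gives $\liminf_{t\to\infty}R(0,t)\ge4c$. Since $\partial_t\log\lambda^2=R(0,t)$, it follows that $\lambda\to\infty$. We can now improve the lower bound:
$$P(z)\ge\lim_{j\to\infty}\frac{p(\lambda(t_j)z,0)}{\lambda(t_j)^2}=\kappa^2|z|^2 .$$
Thus $|\beta|^2\le\alpha-\kappa^2\le0$. Therefore $\beta=0$ and $\alpha=\kappa^2$. ∎

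**Remark (Dependence on $t$).** The family in part 2 is smooth in $t$. In part 1 the center $a(t)$ may jump. The definition permits this, and moving the center is how we secure a complete limit. A smooth family also exists without any sign condition on $R$, if completeness of the limit is not required. Take
$$\phi_t=w(0,t)\,\chi_t,\qquad \chi_t(z)=e^{-t}z+\frac{z}{2\Lambda\sqrt{1+|z|^2}} .$$
The $\chi_t$ are diffeomorphisms of $\mathbb C$ that converge locally smoothly to a diffeomorphism onto the disc $\{|z|<1/(2\Lambda)\}$. On that disc every limit $P$ is at least $1/4$, so Lemma 3 again gives weak modified convergence.
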